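# Exact variation and semimartingale property of inverse stochastic flows with rough drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the flow $X_t$ of the equation $dX=b(X)\,dt+dB$ on the line, and its inverse $\xi_t=X_t^{-1}(a)$ as a process in $t$. The drift is bounded, constant near $\pm\infty$ and has some positive smoothness in $L^2$; it may be discontinuous. We show that $\xi$ is the sum of a martingale and a process $A$ of zero energy, and that $\xi$ is a semimartingale if and only if $b'\in L^2$. When $b$ has exact smoothness $s\in(0,1)$, we compute the power variations of $A$ along arbitrary deterministic partitions. The critical order is $2/(1+s)$. In particular, the zero-energy part of the median process of Prokaj, Rásonyi and Schachermayer has a positive and finite $4/3$-variation, given by an explicit formula. This answers a question of Bondici and Prokaj and confirms the exponent that they conjectured.

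## 1. Introduction

The inverse of a stochastic flow, evaluated at a fixed point and followed in forward time, arises in several parts of probability. It solves the stochastic transport equation, see Kunita (1990). When the flow is a conditional distribution function, the inverse is a conditional quantile, as for the median process in the work of Prokaj, Rásonyi and Schachermayer (2011) on hiding a drift. For a step drift one gets the flow of Bass and Burdzy (1999). From its inverse, Lupu, Sabot and Tarrès (2020, 2021) construct the scaling limit of the vertex-reinforced jump process on the line and the diffusion that inverts the Ray–Knight identity.

Regularity in space is well understood for rough drifts. Results on differentiability of the flow include Bass and Burdzy (1999, step drifts), Attanasio (2010, bounded variation), Flandoli, Gubinelli and Priola (2010, Hölder drifts) and Mohammed, Nilssen and Proske (2015, Sobolev regularity for bounded drifts). Less is known about regularity of the inverse in time, because its forward equation involves the *second* derivative of the flow. The inverse is a semimartingale for smooth drifts (Kunita, 1990), and Baños and Nilssen (2016) obtain classical solutions of the transport equation for Lipschitz drifts.

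For a step drift, Hu and Warren (2000) asked whether the inverse is a semimartingale. Prokaj and Bondici (2022) showed, by an indirect argument, that the median process is not. Bondici and Prokaj (2023) then asked whether its zero-energy part has a positive and finite $p$-variation for some $p\in(1,2)$, and conjectured from simulations that $p=4/3$. They proved the corresponding statement for a model in which the flow is replaced by the primitive of a fractional Brownian motion, fixed in time and independent of the driving noise. The exponent $4/3$ also occurs for explicit functionals of Brownian local time, see Rogers and Walsh (1994) and Hu, Nualart and Song (2014). The difficulty for the inverse flow is that it is defined implicitly, and that the rough function along which it moves is created by the driving noise itself.

In this paper we settle the question of Bondici and Prokaj within a general theory. To our knowledge, the following points are new:

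- the $4/3$-variation of the zero-energy part of the median exists along every deterministic sequence of partitions with vanishing mesh, and we compute it;
- more generally, a drift of exact smoothness $s$ produces an exact variation of order $2/(1+s)$;
- the time regularity of the zero-energy part determines the smoothness of the drift;
- in our class of drifts, the inverse flow is a semimartingale exactly when $b'\in L^2$.

Section 2 gives the assumptions and outlines the method. The general theorems are stated in Section 3 and applied to step drifts and quantiles in Section 4. All proofs are in Section 5.

## 2. The framework

### 2.1. The flow and the drift

Let $B$ be a standard Brownian motion with completed natural filtration $(\mathcal F_t)$. The semimartingale property always refers to this filtration. For a Borel function $b$, consider

$$X_{u,t}(x)=x+\int_u^t b(X_{u,r}(x))\,dr+B_t-B_u,\qquad t\ge u. \tag{2.1}$$

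Write $|\cdot|_2$ for the norm of $L^2(\mathbb R)$, and set $\omega(\delta)=\sup_{|y|\le\delta}|b(\cdot+y)-b|_2$.

**Assumption 2.1 (A2.1($\gamma$)).** Here $\gamma\in(0,1]$.

(i) The function $b$ is bounded, and constant on each of $(-\infty,-R)$ and $(R,\infty)$ for some $R$.

(ii) $\omega(\delta)=O(\delta^\gamma)$ as $\delta\downarrow0$.

For $\gamma=1$, condition (ii) says that the distributional derivative $b'$ belongs to $L^2$. Exact limits require a more precise condition.

**Assumption 2.2 (A2.2($s$)).** Here $s\in(0,1)$. Condition (i) above holds, and as $\delta\downarrow0$ the measures $\delta^{-2s}(b(z+\delta)-b(z))^2dz$ converge weakly to a finite nonzero measure $\nu$.

Clearly A2.2($s$) implies A2.1($s$). Subject to (i), there are three basic examples.

- If $b$ has bounded variation and at least one jump, then $s=1/2$ and $\nu=\sum_z(b(z+)-b(z-))^2\delta_z$.
- A cusp $|z|^\theta$ with $0<\theta<1/2$, in an otherwise Lipschitz drift, gives $s=\theta+1/2$.
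- Almost every path on $[-R,R]$ of a fractional Brownian motion of index $s$, extended by constants, gives $\nu=\mathbf 1_{[-R,R]}dz$, see Marcus and Rosen (2008).

Under A2.1($\gamma$), the maps $X_{u,t}$ are increasing $C^1$ diffeomorphisms (Lemma 5.2). Put $X_t=X_{0,t}$, $Y_{u,t}=X_{u,t}^{-1}$ and $Y_t=Y_{0,t}$. Primes denote derivatives in space. We fix $a\in\mathbb R$ and $T>0$, and study the continuous adapted processes

$$\xi_t=Y_t(a),\qquad H_t=Y_t'(a),\qquad A_t=\xi_t-a+\int_0^tH_r\,dB_r. \tag{2.2}$$

For fixed $t$, the family $Z^t_r=Y_{t-r,t}$, $0\le r\le t$, is the flow of

$$Z_r(y)=y-\int_0^rb(Z_v(y))\,dv+\widehat B_r, \tag{2.3}$$

driven by $\widehat B_r=B_{t-r}-B_t$. For any flow $Z$ of (2.3), let $L_r^z(y)$ be the occupation density at $z$ of the path $Z_\cdot(y)$ on $[0,r]$. Under A2.2($s$), set

$$L^\nu_r(y)=\int L_r^z(y)\,\nu(dz),\qquad \Gamma_r(y)=\int_0^rZ_v'(y)^{2s}\,dL_v^\nu(y).$$

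Writing $\Gamma^t$ for this functional of $Z^t$, we define the $\mathcal F_t$-measurable amplitude

$$\sigma_t=2H_t\,\Gamma^t_t(a)^{1/2}. \tag{2.4}$$

### 2.2. The methodology

For a continuous function $g$ and a Brownian motion $w$, let

$$K_r(g,w)=\int_0^{w_r}g(x)\,dx-\int_0^rg(w_v)\,dw_v .$$

This expression is linear in $g$ and vanishes when $g$ is constant. Over a short interval starting at $u$, the increment of $A$ is close to $K(Y_u'(a+\cdot),w)$, where $w$ is independent of $\mathcal F_u$ (Lemma 5.3). We use this approximation in three steps.

*Step 1: the local shape of the flow.* The increments of $\log Y_u'$ are, to first order, martingales in backward time. A computation of their brackets shows that

$$g_u^\delta(x)=\delta^{-s}\big(Y_u'(a+\delta x)-Y_u'(a)\big) \tag{2.5}$$

is close in law to $\sigma_uW$. Here $W$ is an independent two-sided fractional Brownian motion, with $W(0)=0$ and $\mathbb E(W(x)-W(x'))^2=|x-x'|^{2s}$.

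*Step 2: averaging.* We condition the increment over $[t,t+h]$ on $\mathcal F_{t-\ell h}$, with $\ell$ large. During the extra time, $w$ averages the shifts of $W$. The normalized powers of the increments therefore behave like a mixingale in the sense of McLeish (1975). No relation between the lengths of different intervals is needed.

*Step 3: the converse.* The conditional mean of an increment of $A$ is, up to a positive factor, close to a backward stochastic integral of an averaged second difference of the primitive of $b$. Its quadratic variation controls $\omega$, and an iteration on $\gamma$ recovers the full smoothness of $b$.

**Remark 2.1.** The process $K_r(W,w)$, with $W$ and $w$ independent, is the model studied by Bondici and Prokaj (2023), whose proof also uses the mixing of the shifts of $W$. For $s=1/2$ it is half the Brownian motion in Brownian scenery of Kesten and Spitzer (1979).

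## 3. Regularity and asymptotic results

Our first result relates the time regularity of $A$ to the smoothness of $b$, in both directions.

**Theorem 3.1.** *Suppose that A2.1($\gamma$) holds for some $\gamma\in(0,1]$.*

*(a) For every $q\ge1$ there is $C$ such that $\|A_t-A_u\|_{L^q}\le C|t-u|^{(1+\gamma)/2}$ on $[0,T]$. In particular $A$ has zero quadratic variation, so $\xi$ is a Dirichlet process.*

*(b) If $\mathbb E|A_t-A_u|\le C|t-u|^{(1+\theta)/2}$ on $[0,T]$ for some $\theta\in(0,1]$, then A2.1($\theta$) holds.*

*(c) The process $\xi$ is a semimartingale on $[0,T]$ if and only if $b'\in L^2(\mathbb R)$.*

For instance, with $b(z)=(|z|\wedge1)^\theta$ and $\theta>0$, the inverse flow is a semimartingale exactly when $\theta>1/2$.

For the second result, let $\pi=\{0=t_0<\dots<t_n=T\}$ be a deterministic partition. Write $h_i=t_{i+1}-t_i$, $|\pi|=\max_ih_i$ and $\Delta_iA=A_{t_{i+1}}-A_{t_i}$. With $W$ and $w$ independent, set

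$$c_p=\mathbb E|K_1(W,w)|^p,\qquad d_p=\mathbb E|W(w_1)|^p .$$

**Theorem 3.2.** *Suppose that A2.2($s$) holds, and let $p\ge1$. Then $c_p,d_p\in(0,\infty)$ and, in $L^2$ as $|\pi|\to0$,*

$$\sum_ih_i^{1-p(1+s)/2}|\Delta_iA|^p\to c_p\int_0^T\sigma_t^p\,dt,\qquad \sum_ih_i^{1-ps/2}|\Delta_iH|^p\to d_p\int_0^T\sigma_t^p\,dt .$$

*In particular, for $p=2/(1+s)$,*

$$\sum_i|\Delta_iA|^{p}\to c_p\int_0^T\sigma_t^p\,dt .$$

*The integral is almost surely finite and is positive with positive probability. It is almost surely positive if $a\in\operatorname{supp}\nu$.*

**Remark 3.1.** Let $V_n$ be the sum of the squared increments of $A$ over $n$ equal steps. On the event that the integral is positive, $\log_2(V_n/V_{2n})\to s$ in probability. The two-scale estimator familiar from Gaussian processes (see Kent and Wood, 1997) thus recovers the smoothness of $b$ from one path of $A$.

## 4. Step drifts and conditional quantiles

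Let $\zeta$ be a standard normal variable, and let $\lambda^x$ be the occupation density of a Brownian motion on $[0,1]$. Set

$$C_*=\mathbb E|\zeta|^{4/3}\;\mathbb E\Big(\int(\lambda^x)^2dx\Big)^{2/3}.$$

This constant also appears in Hu, Nualart and Song (2014).

We next recall the quantile processes. Let $D_t$ be the flow on $(0,1)$ of

$$dD_t(x)=\big(D_t(x)\wedge(1-D_t(x))\big)\,dB_t,\qquad D_0(x)=x.$$

For $\alpha\in(0,1)$, the quantile, its volatility and its zero-energy part are

$$Q_t=D_t^{-1}(\alpha),\qquad v_t=(\alpha\wedge(1-\alpha))\,(D_t^{-1})'(\alpha),\qquad \bar A_t=Q_t+\int_0^tv_r\,dB_r .$$

The median process is the case $\alpha=1/2$.

**Theorem 4.1.** *The following limits hold in $L^2$ as $|\pi|\to0$.*

*(a) If $b=\beta\operatorname{sgn}$ with $\beta\ne0$, then*

$$\sum_i|\Delta_iA|^{4/3}\to C_*\int_0^TH_t^{4/3}\,|2\beta(1-H_t)|^{2/3}\,dt .$$

*(b) For every $\alpha\in(0,1)$,*

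$$\sum_i|\Delta_i\bar A|^{4/3}\to C_*\int_0^Tv_t^{4/3}\Big(1-\frac{v_t}{Q_t\wedge(1-Q_t)}\Big)^{2/3}dt .$$

*For the median, this limit belongs almost surely to $(0,\infty)$, for every $T>0$.*

**Remark 4.1.** Bondici and Prokaj define the $p$-variation as a limit in probability along all deterministic sequences of partitions, so (b) answers their question. By continuity of $\bar A$, in the case of the median the $p$-variation is infinite for $p<4/3$ and zero for $p>4/3$. They also consider random partitions formed by exit times of $B$, which we do not treat.

## 5. Annexes

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$, where $q\ge1$ is arbitrary, and $[\![f]\!]=(\int_0^Tf_r^2dr)^{1/2}$. Constants may depend on $b,a,T,p,q$. A flow $Z$ without superscript solves (2.3) on $[0,T]$, and suprema in time are over $[0,T]$. We put

$$J_r=Z_r'(a),\qquad \Lambda(y)=\sup_zL_T^z(y),\qquad F(z)=\int_0^zb(x)\,dx,\qquad N_r(y)=\int_0^rb(Z_v(y))\,d\widehat B_v .$$

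By Girsanov's theorem and the properties of Brownian local time, $L_r^z(y)$ is continuous in $(r,z)$, and all moments of $\Lambda(y)$ are bounded uniformly in $y$.

### 5.1. Proofs of Section 2

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator. Put $b_\varepsilon(z)=\varepsilon^{-1}\int_0^\varepsilon b(z+y)dy$ and $e_\varepsilon=b-b_\varepsilon$.

**Lemma 5.1.** *We have $|e_\varepsilon|_2\le\omega(\varepsilon)$, $|\mathcal Mb_\varepsilon'|_2\le C\omega(\varepsilon)/\varepsilon$, and*

$$|b(z)-b(z')|\le|e_\varepsilon(z)|+|e_\varepsilon(z')|+|z-z'|\,\mathcal Mb_\varepsilon'(z). \tag{5.1}$$

*If two paths $U,\widetilde U$ have occupation densities bounded by $\Lambda$ and $\sup|U-\widetilde U|\le\varepsilon$, then*

$$[\![b(U)-b(\widetilde U)]\!]\le C\Lambda^{1/2}\omega(\varepsilon).$$

*Proof.* The first two bounds follow from Minkowski's inequality, the identity $b_\varepsilon'=(b(\cdot+\varepsilon)-b)/\varepsilon$ and the maximal theorem. Integrating $b_\varepsilon'$ between $z$ and $z'$ gives (5.1). The last bound follows from (5.1) and the occupation formula. ∎

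**Lemma 5.2.** *Assume A2.1($\gamma$). Equations (2.1) and (2.3) generate flows of increasing $C^1$ diffeomorphisms of $\mathbb R$. For a fixed initial time, the flow and its derivative are jointly continuous in time and space. The family $Z^t$ is the flow of (2.3) driven by $B_{t-r}-B_t$. Moreover $\log Z'_r=2N_r+\rho_r$, and uniformly in $y,y'$,*

$$\big\|\sup_rZ_r'(y)^{\pm1}\big\|_q\le C,\qquad\|Z_r'(y)-1\|_q\le C\sqrt r, \tag{5.2}$$

$$\big\|\sup_r|Z_r(y)-Z_r(y')|\big\|_q+\big\|\sup_r|\rho_r(y)-\rho_r(y')|\big\|_q\le C|y-y'|, \tag{5.3}$$

$$\big\|\sup_r|N_r(y)-N_r(y')|\big\|_q+\big\|\sup_r|Z'_r(y)-Z'_r(y')|\big\|_q\le C|y-y'|^\gamma. \tag{5.4}$$

*Proof.* We treat $Z$; for $X$, replace $b$ by $-b$. We use the transformation of Zvonkin (1974). With $S(y)=\int_0^ye^{2F(z)}dz$, the process $V=S(Z)$ solves $dV=\varphi(V)d\widehat B$, where $\varphi=S'\circ S^{-1}$. The derivative $\varphi'=2b\circ S^{-1}$ is bounded. After a Lipschitz extension of $\varphi$, this equation generates a flow of homeomorphisms (Kunita, 1990, Theorem 4.5.1). Since $|Z_r(y)-y-\widehat B_r|\le r\sup|b|$, equation (2.3) generates a flow of homeomorphisms of $\mathbb R$.

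A difference quotient of $V$ in the initial point is the stochastic exponential of the integral, against $\widehat B$, of a difference quotient of $\varphi$. The latter quotient is bounded. It converges $d\mathbb P\,dr$-almost everywhere to $\varphi'(V_r)$, because $V_r$ has a density. Thus $V_r$, as an $L^2(\mathbb P)$-valued function of the initial point, is Lipschitz and differentiable, and so is the integral of its derivative. It follows that $Z_r$ is absolutely continuous, with

$$\log Z_r'(y)=2N_r(y)-2F(Z_r(y))+2F(y)-2\int_0^rb(Z_v(y))^2dv. \tag{5.5}$$

For now, (5.5) defines the version of $Z'$ that we use. It gives (5.2), and integration in $y$ gives the first bound in (5.3).

We handle the last term of (5.5) by the Itô–Tanaka device of Flandoli, Gubinelli and Priola (2010). Let $R_\eta$ be the Brownian resolvent. For large $\eta$, the map $G\mapsto R_\eta(b^2-bG')$ is a contraction of $C_b^1$. Its fixed point solves $\eta G-\frac12G''+bG'=b^2$, so $G$ and $G'$ are Lipschitz. By Itô's formula,

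$$\int_0^rb(Z_v)^2dv=\eta\int_0^rG(Z_v)dv-G(Z_r)+G(y)+\int_0^rG'(Z_v)d\widehat B_v .$$

The bound on $\rho$ now follows from the Burkholder–Davis–Gundy (BDG) inequality.

By subadditivity, $\omega(\varepsilon)\le C(\varepsilon^\gamma+\varepsilon)$ for all $\varepsilon$. Apply Lemma 5.1 with $\varepsilon=\sup_r|Z_r(y)-Z_r(y')|$, and then the BDG inequality. This gives (5.4) for $N$ when $|y-y'|\le1$, and the bound for $Z'$ follows from (5.2) and (5.3). For $|y-y'|>1$ the left side of (5.4) is bounded. Kolmogorov's criterion now provides a jointly continuous version of $Z'$, so the flow is $C^1$.

Finally fix $t$. Almost surely, (2.1) with $u=0$ holds for almost every $x$. As $X_t$ is a diffeomorphism, the process $r\mapsto X_{t-r}(Y_t(y))=Y_{t-r,t}(y)$ solves (2.3) for almost every $y$. It is adapted to $\widehat B$. Pathwise uniqueness and continuity in $y$ identify it with the flow of (2.3). See also Bondici and Prokaj (2023) for this identification. ∎

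**Lemma 5.3.** *Assume A2.1($\gamma$). Let $0\le u\le u+h\le T$ and $w_r=B_u-B_{u+r}$. Then*

$$\|H_{u+h}-Y_u'(a+w_h)\|_q\le Ch^{\min(\gamma,1/2)},$$

$$\|A_{u+h}-A_u-K_h(Y_u'(a+\cdot),w)\|_q\le Ch^{1/2+\min(\gamma,1/2)} .$$

*Proof.* We have $Y_{u+h}=Y_u\circ Y_{u,u+h}$. The pair $(Y_{u,u+h},w)$ is independent of $\mathcal F_u$, and

$$|Y_{u,u+h}(a)-a-w_h|\le h\sup|b|.$$

The maps $Y_u$ and $Y_{u,u+h}$ have the laws of $Z_u$ and $Z_h$. The chain rule, (5.2) and (5.4) therefore give the first bound. Similarly, (5.3) gives

$$\Big\|\xi_{u+h}-\xi_u-\int_0^{w_h}Y_u'(a+x)dx\Big\|_q\le Ch .$$

Since $\int_u^{u+h}H_rdB_r=-\int_0^hH_{u+r}dw_r$, the second bound follows from the first and the BDG inequality. ∎

### 5.2. Auxiliary results

**Lemma 5.4.** *Under A2.2($s$), the map $t\mapsto\sigma_t$ is continuous from $[0,T]$ to every $L^q$. In particular $\sigma$ has a measurable version.*

*Proof.* Since $\Gamma_T(a)\le\nu(\mathbb R)\Lambda(a)\sup_rJ_r^{2s}$, all moments of $\sigma_t$ are bounded. It suffices to prove continuity in probability.

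Express $L^z_r(y)$ by Tanaka's formula, and apply Lemma 5.1 both to $b$ and to $\operatorname{sgn}(\cdot-z)$, whose modulus is $2\sqrt\varepsilon$. This gives

$$\sup_z\big\|\sup_r|L_r^z(y)-L_r^z(a)|\big\|_2\to0\qquad(y\to a).$$

Hence the increasing processes $L^\nu(y)$ converge to $L^\nu(a)$ uniformly in probability. Together with (5.4), this shows that $\sup_r|\Gamma_r(y)-\Gamma_r(a)|\to0$ in probability.

For $u<t$, the flow property gives

$$\Gamma_t^t(a)=\Gamma^t_{t-u}(a)+Y_{u,t}'(a)^{2s}\,\Gamma_u^u(Y_{u,t}(a)).$$

As $t-u\to0$, we have $\Gamma^t_{t-u}(a)\to0$, $Y_{u,t}'(a)\to1$ and $Y_{u,t}(a)\to a$ in probability. The last variable is independent of $\Gamma^u$. Thus $\Gamma_t^t(a)-\Gamma_u^u(a)\to0$ in probability. Since $H$ is continuous, the lemma follows. ∎

Fix $p\ge1$ and put $\bar p=\max(p,2)$. Let $\|\cdot\|_*$ be the norm of $\mathcal L=L^{\bar p}(\mathbb R,e^{-|x|}dx)$.

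**Proposition 5.1.** *Assume A2.2($s$). If $\delta\downarrow0$ and $u\to t$ in $[0,T]$, then $(g_u^\delta,\sigma_u)$ converges in law in $\mathcal L\times\mathbb R$ to $(\sigma_tW,\sigma_t)$, with $W$ independent of $\sigma_t$. All moments of $\|g_u^\delta\|_*$ are bounded uniformly in $u$ and $\delta$.*

*Proof.* For a single flow $Z$, the pair $(g_u^\delta,\sigma_u)$ has the law of

$$\Big(\delta^{-s}\big(Z_u'(a+\delta\,\cdot)-J_u\big),\;2J_u\Gamma_u(a)^{1/2}\Big).$$

Consider the martingales $n_r^\delta(x)=\delta^{-s}(N_r(a+\delta x)-N_r(a))$. We claim that, for fixed $x,x',r$, in probability,

$$\langle n^\delta(x)-n^\delta(x')\rangle_r\to|x-x'|^{2s}\,\Gamma_r(a). \tag{5.6}$$

Split $[0,r]$ into $m$ equal intervals $[r_i,r_{i+1})$. Let $\widetilde J=J_{r_i}$ on the $i$th interval, and put $\varepsilon_m=\sup|\widetilde J-J|$ and $U^x_v=Z_v(a)+\delta x\widetilde J_v$. By joint continuity of $Z'$, almost surely as $\delta\to0$,

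$$\sup_{v<r}|Z_v(a+\delta x)-U_v^x|\le(\varepsilon_m+o(1))|x|\delta .$$

Write $l_i(z)=L^z_{r_{i+1}}(a)-L^z_{r_i}(a)$. The occupation density of $U^x$ is $\sum_il_i(z-\delta xJ_{r_i})$, which is at most $\Lambda(a)+1$ for small $\delta$. Lemma 5.1, applied on $[0,r]$, then gives

$$\delta^{-s}[\![b(Z(a+\delta x))-b(U^x)]\!]\le C\big(\Lambda(a+\delta x)+\Lambda(a)+1\big)^{1/2}(\varepsilon_m+o(1))^s|x|^s .$$

The right side tends to $0$ in probability when $\delta\to0$ and then $m\to\infty$. On the other hand, the $l_i$ are continuous with compact support, so A2.2($s$) gives

$$\delta^{-2s}\int_0^r\big(b(U^x_v)-b(U^{x'}_v)\big)^2dv\to|x-x'|^{2s}\sum_iJ_{r_i}^{2s}\int l_i\,d\nu .$$

The last sum is a Riemann–Stieltjes sum for $\Gamma_r(a)$. This proves (5.6).

Since $n^\delta(0)=0$, polarization yields $\langle n^\delta(x),n^\delta(x')\rangle_r\to\Gamma_r(a)\,\mathbb E[W(x)W(x')]$. Also, by (2.3), (5.3) and $s<1$,

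$$\langle n^\delta(x),\widehat B\rangle_r=\delta^{-s}\big(\delta x-Z_r(a+\delta x)+Z_r(a)\big)\to0 .$$

We now apply Theorem 2.1 of Jacod (1997), in the following form. Consider continuous square-integrable vector martingales, null at $0$, in the filtration of $\widehat B$. Suppose that their brackets with $\widehat B$ tend to $0$ and their mutual brackets tend to a continuous process $\mathbf C$, in probability at each time. Then they converge stably, for the uniform topology, to a process which, given $\widehat B$, is a centred Gaussian martingale with bracket $\mathbf C$.

Consequently the finite-dimensional laws of $n_u^\delta(\cdot)$ converge stably to those of $\Gamma_t(a)^{1/2}W$. By (5.3),

$$Z_u'(a+\delta x)=J_u\exp\big(2\delta^sn_u^\delta(x)+O_{\mathbb P}(\delta)\big),$$

which gives the asserted finite-dimensional convergence. Finally, (5.4) gives $\|g_u^\delta(x)-g_u^\delta(x')\|_q\le C|x-x'|^s$. This implies tightness for locally uniform convergence and the moment bound. It also makes $\mathbb E\int_{|x|>M}|g_u^\delta|^{\bar p}e^{-|x|}dx$ uniformly small for large $M$. Convergence in $\mathcal L$ follows. ∎

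For an integer $\ell\ge0$ and a deterministic continuous $g$, define

$$\Phi_\ell(g)=\mathbb E|K_{\ell+1}(g,w)-K_\ell(g,w)|^p,\qquad\Psi_\ell(g)=\mathbb E|g(w_{\ell+1})-g(w_\ell)|^p .$$

**Lemma 5.5.** *For $\ell\ge1$, $\Phi_\ell^{1/p}$ and $\Psi_\ell^{1/p}$ are continuous seminorms on $\mathcal L$. As $\ell\to\infty$, $\Phi_\ell(W)\to c_p$ and $\Psi_\ell(W)\to d_p$ in $L^1$. Both constants are positive and finite.*

*Proof.* Let $\mathsf p_r$ be the density of $w_r$. We have $|\int_0^yg|\le Ce^{|y|}\|g\|_*$, and the BDG inequality gives

$$\mathbb E\Big|\int_0^rg(w_v)dw_v\Big|^{\bar p}\le C_r\int|g(x)|^{\bar p}\int_0^r\mathsf p_v(x)\,dv\,dx\le C_r\|g\|_*^{\bar p}.$$

Hence

$$\|K_r(g,w)\|_{\bar p}\le C_r\|g\|_*. \tag{5.7}$$

Also $\|g(w_r)\|_{\bar p}\le C_r\|g\|_*$ for $r>0$. This proves the first assertion.

Let $\vartheta_xg=g(x+\cdot)-g(x)$. Since $K$ vanishes on constants, the Markov property gives

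$$\Phi_\ell(W)=\int\mathsf p_\ell(x)\,\Phi_0(\vartheta_xW)\,dx .$$

The shifts $\vartheta_x$ preserve the law of $W$ and are mixing, because the covariances of distant increments tend to $0$. By (5.7), $\mathbb E\Phi_0(W)=c_p<\infty$. The density $\mathsf p_\ell$ is a mixture of uniform densities on intervals $[-y\sqrt\ell,y\sqrt\ell]$, with a mixing law on $y>0$ that does not depend on $\ell$. The mean ergodic theorem therefore gives $\Phi_\ell(W)\to c_p$ in $L^1$. The proof for $\Psi_\ell$ is the same, and $d_p=\mathbb E|\zeta|^p\,\mathbb E|\zeta|^{sp}$.

Finally, with $\psi(x)=\operatorname{sgn}(x)\,\mathbb P(\zeta>|x|)$,

$$\mathbb EK_{\delta^2}(g,w)=\delta\int\psi(x)g(\delta x)\,dx . \tag{5.8}$$

Thus $\mathbb E[K_1(W,w)\mid W]=\int\psi W$. As $\int\psi=0$, its variance is a positive multiple of $\int|\widehat\psi(\lambda)|^2|\lambda|^{-1-2s}d\lambda$. Hence $c_p>0$. ∎

The next two results give the converse statements. Put

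$$k(z,\varepsilon)=\int\psi(x)b(z+\varepsilon x)\,dx=\varepsilon^{-1}\mathbb E\big[F(z+\varepsilon\zeta)-F(z)\big],\qquad\Omega(\varepsilon)=|k(\cdot,\varepsilon)|_2,$$

$$m_t^\delta=\int_0^tk(Z_r(a),\delta J_r)\,d\widehat B_r .$$

**Lemma 5.6.** *Assume A2.1($\gamma$).*

*(i) $\omega(\delta)^2\le C\int_0^\delta\Omega(\varepsilon)^2\,d\varepsilon/\varepsilon$.*

*(ii) There are positive constants $M,C_0,c_0,\varepsilon_0$ with the following property. If $\delta$ is small and $\Omega(\delta)>C_0\delta$, then there is $\delta'\in[\delta/M,M\delta]$ such that*

$$\mathbb E\big[\mathbf 1_E|m_t^{\delta'}|\big]\ge c_0\,\Omega(\delta)$$

*for all $t\in[T/4,T]$ and all events $E$ with $\mathbb P(E)\ge1-\varepsilon_0$.*

*Proof.* Since $\int\psi=0$ and $b$ is constant near $\pm\infty$,

$$|k(z,\varepsilon)|\le Ce^{-(|z|-R)/\varepsilon}\qquad(|z|>R). \tag{5.9}$$

In particular $k(\cdot,\varepsilon)\in L^2$. The distribution $b'$ has compact support, so its Fourier transform is a function. Put $f(\lambda)=\widehat{b'}(\lambda)/|\lambda|$. The Fourier transform of $k(\cdot,\varepsilon)$ is $\chi(\varepsilon\lambda)f(\lambda)$, where

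$$\chi(x)=\frac{1-e^{-x^2/2}}{|x|}\asymp\min(|x|,|x|^{-1}).$$

The Fourier transform of $b(\cdot+y)-b$ has modulus $|e^{iy\lambda}-1|\,|f(\lambda)|$. Since $\int_0^\delta\chi(\varepsilon\lambda)^2d\varepsilon/\varepsilon\asymp\min(1,\delta^2\lambda^2)$, Plancherel's theorem gives (i). It also gives

$$\Omega(j\varepsilon)\le C\max(j,j^{-1})\,\Omega(\varepsilon)\qquad(j>0). \tag{5.10}$$

Next, $|x\chi'(x)|\le\chi(x)$, so $|\varepsilon\partial_\varepsilon k(\cdot,\varepsilon)|_2\le\Omega(\varepsilon)$. For every $j_*\ge1$, therefore,

$$\Big|\sup_{1/j_*\le j\le j_*}|k(\cdot,j\delta)|\Big|_2\le\Omega(\delta)+\int_{1/j_*}^{j_*}\Omega(j\delta)\frac{dj}j\le Cj_*\Omega(\delta).$$

Taking $j_*=\sup_r\max(J_r,J_r^{-1})$, we get $\langle m^\delta\rangle_T\le C\Lambda(a)j_*^2\Omega(\delta)^2$. Hence

$$\|m_t^\delta\|_4\le C\Omega(\delta). \tag{5.11}$$

For the lower bound, choose $M$ so large that the event

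$$\mathcal G=\{2/M\le J_r\le M/2\text{ for }r\le T/4\}\cap\{L^z_{T/4}(a)\ge1/M\text{ for }|z|\le R+1\}$$

has positive probability. This is possible by Girsanov's theorem, because Brownian local time is positive in the interior of the range (Ray, 1963). On $\mathcal G$, as $\delta'$ runs over $[\delta/M,M\delta]$, the product $\delta'J_r$ covers $[\delta/2,2\delta]$. Averaging over $\delta'$ thus removes the dependence on $J_r$:

$$\int_{\delta/M}^{M\delta}\mathbb E(m_{T/4}^{\delta'})^2\frac{d\delta'}{\delta'}\ge\frac{\mathbb P(\mathcal G)}M\int_{\delta/2}^{2\delta}\int_{|z|\le R+1}k(z,\varepsilon)^2dz\,\frac{d\varepsilon}\varepsilon\ge c\,\Omega(\delta)^2-C\delta^2 .$$

The last inequality uses (5.9) and (5.10). If $C_0$ is large and $\Omega(\delta)>C_0\delta$, we obtain $\delta'\in[\delta/M,M\delta]$ such that, for all $t\in[T/4,T]$,

$$\mathbb E(m_t^{\delta'})^2\ge c_1\Omega(\delta)^2,\qquad\|m_t^{\delta'}\|_4\le C_1\Omega(\delta).$$

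Write $m=m_t^{\delta'}$. If $C_1^2\,\mathbb P(E^c)^{1/2}\le c_1/2$, the Cauchy–Schwarz inequality gives $\mathbb E[\mathbf 1_Em^2]\ge c_1\Omega(\delta)^2/2$. Hölder's inequality $\mathbb E[\mathbf 1_Em^2]\le(\mathbb E[\mathbf 1_E|m|])^{2/3}(\mathbb Em^4)^{1/3}$ completes the proof. ∎

**Proposition 5.2.** *Assume A2.1($\gamma$), and let $\theta\in(0,1]$. Suppose that there are events $E_n$ with $\mathbb P(E_n)\to1$ and constants $C_n$ such that, for $0<h\le T/2$,*

$$\int_{T/4}^{T/2}\mathbb E\Big[\mathbf 1_{E_n}\big|\mathbb E[A_{t+h}-A_t\mid\mathcal F_t]\big|\Big]dt\le C_nh^{(1+\theta)/2}. \tag{5.12}$$

*Then A2.1($\theta$) holds.*

*Proof.* Let $\gamma^+=\min(1,\gamma+\gamma^2)$, so that $\gamma^+\le\min(1,2\gamma)$. Take $Z=Z^t$, for which $J_t=H_t$. We first show that, uniformly in $t\le T/2$,

$$\big\|\mathbb E[A_{t+\delta^2}-A_t\mid\mathcal F_t]-2\delta H_tm_t^\delta\big\|_1\le C\delta^{1+\gamma^+}. \tag{5.13}$$

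By Lemma 5.3 and (5.8), the conditional expectation equals $\delta\int\psi(x)Z_t'(a+\delta x)dx$, up to an error of the required order. Expanding the exponential and using Lemma 5.2, we have

$$\big\|Z_t'(a+\delta x)-H_t-2H_t\big(N_t(a+\delta x)-N_t(a)\big)\big\|_1\le C\big(|\delta x|+|\delta x|^{2\gamma}+|\delta x|^2\big).$$

Since $\int\psi=0$, the stochastic Fubini theorem reduces the conditional expectation to

$$2\delta H_t\int_0^t\Big(\int\psi(x)\,b(Z_r(a+\delta x))\,dx\Big)d\widehat B_r ,$$

again with an admissible error.

It remains to replace $z=Z_r(a+\delta x)$ by $z'=Z_r(a)+\delta xJ_r$. By (5.4), $\|\sup_r|z-z'|\|_q\le C|\delta x|^{1+\gamma}$. Apply (5.1) with $\varepsilon=\delta^{1+\gamma}$ and integrate against $|\psi(x)|dx$. By the occupation formula for $Z(a+\delta x)$, the first and third terms have norm $O(\omega(\varepsilon))$ in $L^2(d\mathbb P\,dr)$. The function $|\psi|$ is even and decreasing on $(0,\infty)$, so the second term is at most $C\mathcal Me_\varepsilon(Z_r(a))$, which satisfies the same bound. As $\omega(\varepsilon)\le C\delta^{\gamma+\gamma^2}$, the Itô isometry and the Cauchy–Schwarz inequality give (5.13).

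Fix $n$ so large that $E=E_n\cap\{\min_{[0,T]}H\ge1/n\}$ has probability at least $1-\varepsilon_0$. Let $\delta$ be small, with $\Omega(\delta)>C_0\delta$, and take $\delta'$ from Lemma 5.6. That lemma depends only on the second and fourth moments of $m_t^{\delta'}$, so it applies to each $Z^t$ with the same $\delta'$. Using (5.12) and (5.13) with $h=\delta'^2$, we get

$$\frac T4\cdot\frac{2\delta'}n\,c_0\,\Omega(\delta)\le C_n\delta'^{\,1+\theta}+C\delta'^{\,1+\gamma^+}.$$

Hence $\Omega(\delta)=O(\delta^{\min(\theta,\gamma^+)})$. This bound is trivial when $\Omega(\delta)\le C_0\delta$. By Lemma 5.6(i), A2.1($\min(\theta,\gamma^+)$) holds. The iteration $\gamma\mapsto\gamma^+$ reaches $1$ in finitely many steps, so repeating the argument gives A2.1($\theta$). ∎

### 5.3. Proofs of Section 3

*Proof of Theorem 3.1.* (a) In Lemma 5.3, we may replace $Y_u'(a+\cdot)$ by $Y_u'(a+\cdot)-H_u$ inside $K_h$. By (5.4), independence and the BDG inequality, this term has $L^q$ norm $O(h^{(1+\gamma)/2})$. The error in that lemma is at most of the same order. It follows that $\mathbb E\sum_i(\Delta_iA)^2\le C|\pi|^\gamma$.

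(b) Apply Proposition 5.2 with $E_n$ equal to the whole space.

(c) If $b'\in L^2$, then (a) holds with $\gamma=1$. The variation of $A$ along dyadic partitions has bounded expectation. By monotone convergence $A$ has finite variation, and $\xi$ is a semimartingale.

Conversely, suppose that $\xi$ is a semimartingale. Then $A$ is a continuous semimartingale with zero quadratic variation, so it has finite variation. Let $\tau$ be the first time at which its variation reaches $n$, with $\tau=T$ if there is none. Let $E_n$ be the event that its variation on $[0,T]$ is less than $n$. Then $\mathbb P(E_n)\to1$, and $E_n\subset\{\tau>t\}$ for $t\le T/2$. Moreover,

$$\mathbf 1_{\{\tau>t\}}|A_{t+h}-A_t|\le|A_{(t+h)\wedge\tau}-A_{t\wedge\tau}|+2\sup_{[0,T]}|A|\;\mathbf 1_{\{t<\tau<t+h\}} .$$

Since $\{\tau>t\}\in\mathcal F_t$, the left side of (5.12) is at most $nh+2h\,\mathbb E\sup|A|$. The last expectation is finite by (a) and Kolmogorov's criterion. Proposition 5.2 with $\theta=1$ gives $\omega(\delta)=O(\delta)$, that is, $b'\in L^2$. ∎

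*Proof of Theorem 3.2.* Put

$$U(t,h)=h^{-p(1+s)/2}|A_{t+h}-A_t|^p-c_p\sigma_t^p .$$

By Theorem 3.1(a) and Lemma 5.4, these variables are bounded in every $L^q$. We claim that, for every $t_*>0$,

$$\lim_{\ell\to\infty}\limsup_{h\to0}\sup_{t_*\le t\le T-h}\big\|\mathbb E[U(t,h)\mid\mathcal F_{t-\ell h}]\big\|_2=0 . \tag{5.14}$$

By interpolation, it suffices to prove this for the $L^1$ norm. Fix $\ell$. By compactness we may consider sequences $h\to0$ and $t\to\bar t\in[t_*,T]$. Set $\delta=\sqrt h$, $u=t-\ell h$ and $w_r=\delta^{-1}(B_u-B_{u+hr})$. Apply Lemma 5.3 on $[u,t]$ and on $[u,t+h]$. Since $\min(s,1/2)>s/2$, scaling gives

$$h^{-(1+s)/2}(A_{t+h}-A_t)=K_{\ell+1}(g_u^\delta,w)-K_\ell(g_u^\delta,w)+o(1)$$

in every $L^q$. The function $g_u^\delta$ is $\mathcal F_u$-measurable, and $w$ is independent of $\mathcal F_u$. With Lemma 5.4, this yields

$$\big\|\mathbb E[U(t,h)\mid\mathcal F_u]-\big(\Phi_\ell(g_u^\delta)-c_p\sigma_u^p\big)\big\|_1\to0 .$$

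By Proposition 5.1, Lemma 5.5 and uniform integrability,

$$\mathbb E\big|\Phi_\ell(g_u^\delta)-c_p\sigma_u^p\big|\to\mathbb E\sigma_{\bar t}^p\cdot\mathbb E|\Phi_\ell(W)-c_p| .$$

The right side tends to $0$ as $\ell\to\infty$, uniformly in $\bar t$. This proves (5.14).

Now let $U_i=U(t_i,h_i)$, which is $\mathcal F_{t_{i+1}}$-measurable. If $t_j\ge t_*$ and $t_{i+1}\le t_j-\ell|\pi|$, then

$$|\mathbb E\,U_iU_j|\le C\big\|\mathbb E[U_j\mid\mathcal F_{t_j-\ell h_j}]\big\|_2 .$$

The other pairs $i\le j$ have total weight $\sum h_ih_j\le(t_*+|\pi|)^2+T(\ell+2)|\pi|$. Let $|\pi|\to0$, then $\ell\to\infty$, then $t_*\to0$. We obtain $\mathbb E(\sum_ih_iU_i)^2\to0$. By Lemma 5.4, $\sum_ih_i\sigma_{t_i}^p\to\int_0^T\sigma_t^pdt$ in $L^2$. This proves the limit for $A$.

For $H$, Lemma 5.3 gives

$$h^{-s/2}(H_{t+h}-H_t)=g_u^\delta(w_{\ell+1})-g_u^\delta(w_\ell)+o(1)$$

in every $L^q$. With (5.4), it also gives $\|H_{t+h}-H_t\|_q\le Ch^{s/2}$. The same argument then applies, with $\Psi_\ell$ and $d_p$ in place of $\Phi_\ell$ and $c_p$.

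Finally, $\sigma_t>0$ exactly when $L_t^\nu(a)>0$ for the flow $Z^t$. For $t>0$, this event has positive probability, since $\mathbb EL_t^z(a)>0$ for all $z$. Almost surely $L_t^z(a)$ is positive in a neighbourhood of $z=a$. The event therefore has probability one if $a\in\operatorname{supp}\nu$. Fubini's theorem gives the statements about the integral. ∎

### 5.4. Proofs of Section 4

*Proof of Theorem 4.1.* (a) Here $s=1/2$ and $\nu=4\beta^2\delta_0$. Tanaka's formula and (5.5) give $J_r=\exp(-2\beta L_r^0(a))$. Therefore

$$\Gamma_t^t(a)=4\beta^2\int_0^te^{-2\beta L_r^0(a)}dL_r^0(a)=2\beta(1-H_t),\qquad\sigma_t=2H_t\,|2\beta(1-H_t)|^{1/2}.$$

Let $\lambda^x$ be the occupation density of $w$ on $[0,1]$. For smooth $g$, Itô's formula gives $K_1(g,w)=\frac12\int\lambda^xg'(x)dx$. Apply this to mollifications of the Brownian motion $W$, and pass to the limit using (5.7) and the Wiener isometry. We get $K_1(W,w)=\frac12\int\lambda^xdW(x)$. Given $w$, this variable is centred Gaussian with variance $\frac14\int(\lambda^x)^2dx$. Hence $c_{4/3}=2^{-4/3}C_*$, and Theorem 3.2 gives (a).

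(b) Let $S(x)=\frac12\int_{-\infty}^xe^{-|y|}dy$, so that $S'=S\wedge(1-S)$. By Itô's formula, $D_t=S\circ X_t\circ S^{-1}$ with $b=\frac12\operatorname{sgn}$. Taking $a=S^{-1}(\alpha)$, we have $Q_t=S(\xi_t)$ and $v_t=S'(\xi_t)H_t$. The function $S'$ is bounded and Lipschitz, and $\|\xi_t-\xi_u\|_q\le C|t-u|^{1/2}$. Taylor's formula and the BDG inequality thus give

$$\|\Delta_i\bar A-S'(\xi_{t_i})\Delta_iA\|_q\le Ch_i .$$

Since $\sum_ih_i^{4/3}\to0$, Minkowski's inequality reduces the problem to the sum $\sum_iS'(\xi_{t_i})^{4/3}|\Delta_iA|^{4/3}$.

Apply (a) on each interval $[0,t]$. It shows that the random measures $\sum_i|\Delta_iA|^{4/3}\delta_{t_i}$ converge weakly, in probability, to $C_*H_t^{4/3}(1-H_t)^{2/3}dt$. Integrating the continuous function $S'(\xi_t)^{4/3}$ gives the stated limit in probability, since $H_t=v_t/(Q_t\wedge(1-Q_t))$. The sums are bounded in every $L^q$, so they also converge in $L^2$. For the median, $a=0$ belongs to $\operatorname{supp}\nu$, and the limit is almost surely positive by Theorem 3.2. ∎
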